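\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[P\'olya's Inequalities in the Mean]
{P\'olya's Inequalities in the Mean for Doubly Connected Domains and Aharonov--Bohm Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

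\begin{abstract}
We show that the Dirichlet counting function of a doubly connected planar domain $\Omega$ of finite area, averaged over the Aharonov--Bohm flux through the hole, is at most $\lambda|\Omega|/4\pi$ for every $\lambda>0$. For the Neumann problem on a smooth domain the opposite inequality holds. Both follow from index formulas at the Landau levels of a constant magnetic field. For a pole of flux $t$, $|t|\le1/2$, placed anywhere in a simply connected domain, we obtain $\lambda_k\ge(1-|t|)\,4\pi k/|\Omega|$ for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

In 1954, P\'olya \cite{Pol1} conjectured that the leading term in Weyl's law is a bound at every energy: The Dirichlet and Neumann counting functions of a planar domain $\Omega$ should satisfy
\begin{equation}\label{polya}
 N_D(\lambda)\le\frac{\lambda|\Omega|}{4\pi}\le N_N(\lambda),\qquad\lambda>0.
\end{equation}
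He proved this for tiling domains \cite{Pol2}, under an extra hypothesis in the Neumann case. Filonov, Levitin, Polterovich and Sher \cite{FLPS1} treated the disk, and Tang and Wang \cite{TaWa} recently obtained the Dirichlet inequality for all bounded simply connected domains. They express the area through the monodromy of a unitary transport along the boundary; see also Baur \cite{Baur2}.

Much less is known once the domain has a hole. Round annuli can be handled by separation of variables \cite{FLPS3}, \cite{Li2}. For a general domain, Speciel \cite{Spec} proved the Dirichlet inequality with an additional factor $3/2$.

A hole also brings with it a circle of operators. Fix a point $x_0$ in the hole, let $\omega=\nabla\arg(x-x_0)$, and consider the Aharonov--Bohm operator
$$(-i\nabla-t\omega)^2,\qquad t\in\rz.$$
Its spectrum depends on the flux $t$ only modulo $\gz$, and its Weyl term does not depend on $t$. The hole may consist of the point $x_0$ alone, which is then called a pole. Frank and Hansson \cite{FrHa} studied inequalities of the type \eqref{polya} for these operators and obtained bounds for general domains with constants above the semiclassical ones. The Dirichlet inequality with the constant of \eqref{polya} is known for the disk with the pole at the center \cite{FLPS2} and for round annuli \cite{Li1}. Both proofs use the rotational symmetry.

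In this paper we prove \eqref{polya} in the mean over the flux, without any symmetry. Denoting the counting functions at flux $t$ by $N_D(\lambda;t)$ and $N_N(\lambda;t)$, we show in Theorem \ref{thm:zero} that
\begin{equation}\label{mean}
 \int_0^1N_D(\lambda;t)\,dt\le\frac{\lambda|\Omega|}{4\pi}\le\int_0^1N_N(\lambda;t)\,dt,\qquad\lambda>0.
\end{equation}
The first inequality holds for every doubly connected domain of finite area, the second for every bounded one with smooth boundary. By Weyl's law the constant cannot be improved.

We first work in a constant magnetic field and at an energy equal to a Landau level. There the counting functions are bounded by the indices of boundary problems for a finite system of Cauchy--Riemann operators. Each boundary curve contributes a sum of integer parts. The rounding errors of the two curves have opposite means with respect to $t$, so that only the area survives. The field is then sent to zero.

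Our boundary operator is a finite-dimensional, magnetic counterpart of the transport of Tang and Wang, and the idea of reading off the area from the phases of a monodromy is theirs. Counting at the Landau levels and passing to zero field was introduced for the disk by Baur \cite{Baur1}. Spectral boundary conditions in the sense of Atiyah, Patodi and Singer \cite{APS} were used by Fournais, Frank, Goffeng, Kachmar and Persson Sundqvist \cite{FFGKS} to count Neumann eigenvalues below the lowest Landau level. None of these results is needed in the proofs. The standard facts we do use are collected in the Appendix.

For a pole in a simply connected domain the index is monotone in $t$. This gives information at each individual flux: With $\delta=\dist(t,\gz)$,
\begin{equation}\label{pole}
 (1-\delta)\,N_D(\lambda;t)+\delta\,N_D(\lambda;0)\le\frac{\lambda|\Omega|}{4\pi},
\end{equation}
regardless of the position of the pole; see Corollary \ref{cor:pole}.

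We do not prove \eqref{polya} at a prescribed non-integer flux, nor for the Laplacian itself on a domain with a hole. These remain the main questions. The method also stops at one hole: For $h$ holes and a system of rank $n$, averaging the index leaves an error $(h-1)n/2$, and we have to let $n\to\infty$.

\section{Boundary Operators, Monodromy and the Index}\label{sec:index}

In this section and the next, $\Omega\subset\rz^2=\cz$ is a bounded doubly connected domain with $C^\infty$ boundary. We fix a conformal map $\Phi:\{\rho<|w|<1\}\to\Omega$ which takes the unit circle to the outer boundary curve. Then
$$\gamma_1(\sigma)=\Phi(e^{i\sigma}),\qquad\gamma_2(\sigma)=\Phi(\rho e^{-i\sigma}),\qquad\sigma\in\rz/2\pi\gz,$$
parametrize $\partial\Omega$ with its positive orientation. We write $\nu$ for the outer unit normal, $\langle\cdot,\cdot\rangle$ for the scalar product in $\cz^n$, and $(\cdot,\cdot)$ for that in $L^2$. Both are linear in the first argument.

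\subsection{Green's Formula}

Let $\calA=(\calA_1,\calA_2)$ be a pair of Hermitian $n\times n$ matrix functions, smooth on $\overline\Omega$. Put
$$\Pi_l=-i\partial_l-\calA_l,\qquad D_\pm=\Pi_1\pm i\Pi_2,\qquad F=-i[\Pi_1,\Pi_2]=\tfrac12[D_+,D_-].$$
Thus $D_+$ and $D_-$ differ from $-2i\partial_{\bar z}$ and $-2i\partial_z$, respectively, by terms of order zero, and $F$ is a Hermitian matrix function. For $V\in H^1(\Omega,\cz^n)$ let
\begin{equation}\label{beta}
 \beta(V)=\sum_{j=1}^2\int_0^{2\pi}\big\langle(-i\partial_\sigma-\calA(\gamma_j)\cdot\gamma_j')(V\circ\gamma_j),\,V\circ\gamma_j\big\rangle\,d\sigma,
\end{equation}
where the integrals are dualities between $H^{-1/2}$ and $H^{1/2}$.

\begin{lemma}\label{lem:green}
For all $V\in H^1(\Omega,\cz^n)$,
$$\|D_-V\|^2-2(FV,V)=\|D_+V\|^2+2\beta(V).$$
\end{lemma}

\begin{proof}
By density we may assume that $V$ is smooth. We have
$$\|D_-V\|^2-\|D_+V\|^2=2i\big\{(\Pi_1V,\Pi_2V)-(\Pi_2V,\Pi_1V)\big\}.$$
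Since $(\Pi_lU,V)=(U,\Pi_lV)-i\int_{\partial\Omega}\nu_l\langle U,V\rangle\,ds$, the expression in braces equals
$$-([\Pi_1,\Pi_2]V,V)+i\int_{\partial\Omega}\langle(\nu_2\Pi_1-\nu_1\Pi_2)V,V\rangle\,ds.$$
The positive unit tangent is $(-\nu_2,\nu_1)$, so this is $-i(FV,V)-i\beta(V)$.
\end{proof}

\subsection{Exponents of a Boundary Operator}

Let $a$ be a smooth Hermitian $n\times n$ matrix function on $\rz/2\pi\gz$, and let $\calB=-i\partial_\sigma-a$. The solution of $G'=iaG$, $G(0)=I$, is unitary, and $\det G(2\pi)=\exp(i\int_0^{2\pi}\tr a\,d\sigma)$. We call $G(2\pi)$ the monodromy.

\begin{definition}\rm\label{def:exp}
Real numbers $\alpha_1,\ldots,\alpha_n$ are \textit{exponents} of $\calB$, if the $e^{2\pi i\alpha_k}$ are the eigenvalues of the monodromy, listed with multiplicity, and
$$\sum_{k=1}^n\alpha_k=\frac1{2\pi}\int_0^{2\pi}\tr a\,d\sigma.$$
We then let $\kappa(\calB)=\sum_k\fl{\alpha_k}$.
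\end{definition}

Exponents exist by the formula for $\det G(2\pi)$. Their sum and their fractional parts are determined by $\calB$, hence so is $\kappa(\calB)$. Adding to $a$ a real scalar function with integral $2\pi t$ adds $t$ to every exponent.

Denote by $P_0$ the projection onto the Fourier modes $e^{i\ell\sigma}$ with $\ell\le0$, and by $P(\calB)$ the spectral projection of $\calB$ for $(-\infty,0]$.

\begin{lemma}\label{lem:theta}
There is a smooth unitary matrix function $\Theta$ on $\rz/2\pi\gz$ with
$$P(\calB)=\Theta P_0\Theta^{-1},\qquad\wind\det\Theta=\kappa(\calB).$$
\end{lemma}

\begin{proof}
Write $G(2\pi)=e^{2\pi iM}$, where $M$ is Hermitian with the eigenvalues $\alpha_k$ and orthonormal eigenvectors $\xi_k$. The function $G_0(\sigma)=G(\sigma)e^{-iM\sigma}$ is smooth, periodic and unitary. Its determinant has winding number zero by the normalization of $\sum\alpha_k$. Moreover, $\calB G_0=G_0(-i\partial_\sigma-M)$. Hence the functions $G_0e^{i\ell\sigma}\xi_k$, $\ell\in\gz$, form an orthogonal basis of eigenfunctions of $\calB$, with the eigenvalues $\ell-\alpha_k$. Such an eigenvalue is non-positive exactly when $\ell\le\fl{\alpha_k}$. We take $\Theta=G_0\sum_ke^{i\fl{\alpha_k}\sigma}\xi_k\xi_k^*$.
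\end{proof}

\subsection{Two Index Formulas}

Let $\calB_1,\calB_2$ be two operators as above, $P_j=P(\calB_j)$, and
\begin{equation}\label{kappa}
 \kappa=n+\kappa(\calB_1)+\kappa(\calB_2).
\end{equation}
Let $S$ be a constant invertible matrix. For $V\in H^1(\Omega,\cz^n)$ define
\begin{align*}
 T_-V&=\big(D_-V,\;P_1(V\circ\gamma_1),\;P_2(V\circ\gamma_2)\big),\\
 T_+V&=\big(D_+V,\;(1-P_1)(SV\circ\gamma_1),\;(1-P_2)(SV\circ\gamma_2)\big).
\end{align*}
The target spaces are the direct sums of $L^2(\Omega,\cz^n)$ and the ranges of the respective projections in $H^{1/2}$.

\begin{proposition}\label{prop:index}
$T_-$ and $T_+$ are Fredholm operators, and $\ind T_\pm=\pm\kappa$.
\end{proposition}

\begin{proof}
First consider the model operators $T^0_\pm$, for which $\calA=0$, $S=I$ and $P_1=P_2=P_0$. The maps $\partial_z,\partial_{\bar z}:H^1(\Omega)\to L^2(\Omega)$ are onto, so it suffices to study the boundary maps on their kernels.

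If $\partial_zV=0$, then $V\circ\Phi=\sum_{m\in\gz}p_m\bar w^m$, and the boundary data of $T_-^0$ are
$$\sum_{m\ge0}p_me^{-im\sigma},\qquad\sum_{m\le0}p_m\rho^me^{im\sigma}.$$
They determine $V$, and a pair of data occurs if and only if the two constant terms agree. So $T_-^0$ is Fredholm of index $-n$. If $\partial_{\bar z}V=0$, then $V\circ\Phi=\sum p_mw^m$, and the boundary data of $T^0_+$ are
$$\sum_{m>0}p_me^{im\sigma},\qquad\sum_{m<0}p_m\rho^me^{-im\sigma}.$$
Every pair occurs, and the kernel consists of the constants. So $T_+^0$ is Fredholm of index $n$.

In the general case, Lemma \ref{lem:theta} allows us to replace $P_j$ by $P_0\Theta_j^{-1}$ and $(1-P_j)S$ by $(1-P_0)\Theta_j^{-1}S$, since this only changes the target by an isomorphism. Terms of order zero are compact from $H^1$ to $L^2$, and commutators of $P_0$ with smooth functions are compact on $H^{1/2}$. Up to a compact operator, $T_-$ therefore is $T_-^0$ followed by the Toeplitz operators $P_0\Theta_j^{-1}P_0$ on the two boundary components. By Theorem \ref{app:toeplitz} these have the indices $-\kappa(\calB_j)$. In the same way, $T_+$ is $T_+^0$ followed by $(1-P_0)\Theta_j^{-1}S(1-P_0)$, with the indices $\kappa(\calB_j)$.
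\end{proof}

\section{Eigenvalue Counts at the Landau Levels}\label{sec:landau}

Fix $x_0$ in the bounded component of the complement of $\overline\Omega$. For $B\ge0$ and $t\in\rz$ let
\begin{equation}\label{potential}
 A=\tfrac B2(-x_2,x_1)+t\omega,\qquad q_{B,t}(u)=\|(-i\nabla-A)u\|^2.
\end{equation}
Then $A$ is smooth on $\overline\Omega$ with $\curl A=B$. We write $N_D^\le(\lambda;B,t)$ and $N_N^\le(\lambda;B,t)$ for the number of eigenvalues $\le\lambda$ of this form on $H^1_0(\Omega)$ and on $H^1(\Omega)$, respectively.

Let $d_\pm$ be the operators $D_\pm$ for the scalar potential $A$. They satisfy
\begin{equation}\label{scalar}
 [d_+,d_-]=2B,\qquad d_-d_+=(-i\nabla-A)^2-B,\qquad\|d_+u\|^2+\|d_-u\|^2=2q_{B,t}(u).
\end{equation}
Moreover,
\begin{equation}\label{unique}
 u\in H^1_0(\Omega),\quad d_+u=0\quad\Longrightarrow\quad u=0.
\end{equation}
Indeed, choose $\psi\in C^\infty(\overline\Omega)$ with $2i\partial_{\bar z}\psi=A_1+iA_2$. Then $e^\psi u$ is holomorphic and has zero boundary values.

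For the rest of this section, $B>0$, $n\ge1$ is an integer, and
$$c_k=\sqrt{2B(n-k)},\qquad k=0,\ldots,n.$$

\subsection{The Dirichlet Problem}

On vectors $V=(v_1,\ldots,v_n)$ define the matrix $C$ by $(CV)_k=c_kv_{k+1}$ for $k<n$ and $(CV)_n=0$. We choose
\begin{equation}\label{system}
 \calA_1=A_1I+\tfrac12(C+C^*),\qquad\calA_2=A_2I+\tfrac1{2i}(C-C^*).
\end{equation}
Then $D_+=d_+-C$ and $D_-=d_--C^*$. The matrix $[C,C^*]$ is diagonal, with first entry $2B(n-1)$ and all other entries $-2B$. So $2F=2B+[C,C^*]=\diag(2Bn,0,\ldots,0)$ has rank one, and Lemma \ref{lem:green} reads
\begin{equation}\label{rankone}
 \|D_-V\|^2-2Bn\,\|v_1\|^2=\|D_+V\|^2+2\beta(V).
\end{equation}
Let $\calB_j=-i\partial_\sigma-\calA(\gamma_j)\cdot\gamma_j'$, and denote the corresponding integer \eqref{kappa} by $\kappa_D(t)$.

\begin{proposition}\label{prop:dir}
$N_D^\le\big((2n+1)B;B,t\big)\le\kappa_D(t)$ for all $t\in\rz$.
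\end{proposition}

\begin{proof}
Let $E\subset C^\infty(\overline\Omega)$ be the span of the Dirichlet eigenfunctions with eigenvalues $\le(2n+1)B$. By \eqref{scalar}, $L=d_-d_+$ maps $E$ to itself, with $0\le L\le2Bn$. Hence
\begin{equation}\label{Ebound}
 \|Lu\|^2\le2Bn\,(Lu,u)=2Bn\,\|d_+u\|^2,\qquad u\in E.
\end{equation}
With the first unit vector $e_1\in\cz^n$ consider the operator
$$H^1(\Omega,\cz^n)\oplus E\ni(V,u)\longmapsto T_-V-\big((Lu)e_1,0,0\big).$$
According to Proposition \ref{prop:index} its index is $\dim E-\kappa_D(t)$. It is therefore enough to show that it is injective.

Let $(V,u)$ be in the kernel. The first component of the equation $D_-V=(Lu)e_1$ is $d_-v_1=d_-d_+u$. So $h=v_1-d_+u\in H^1(\Omega)$ satisfies $d_-h=0$. As $u$ vanishes on the boundary, $(d_+u,h)=(u,d_-h)=0$. By \eqref{Ebound}, the left-hand side of \eqref{rankone} is
$$\|Lu\|^2-2Bn\,\|d_+u\|^2-2Bn\,\|h\|^2\le0.$$
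On the other hand, $V\circ\gamma_j$ lies in the strictly positive spectral subspace of $\calB_j$. Thus $\beta(V)\ge0$, with equality only if $V$ vanishes on $\partial\Omega$. We conclude that $V\in H^1_0$ and $D_+V=0$. Applying \eqref{unique} successively to $v_n,v_{n-1},\ldots,v_1$ gives $V=0$. Then $Lu=0$, hence $d_+u=0$, and $u=0$ by \eqref{unique}.
\end{proof}

\subsection{The Neumann Problem}

We now use vectors $V=(v_0,v_1,\ldots,v_n)$ with $n+1$ components. Define $\widehat D_\pm$ and $\widehat\beta$ as before, with $(CV)_k=c_kv_{k+1}$ for $0\le k<n$. This is the system \eqref{system} with $n+1$ in place of $n$ and the numbering shifted by one. We write $V'=(v_1,\ldots,v_n)$ and $S=\diag(1,\sqrt2,\ldots,\sqrt2)$.

\begin{lemma}\label{lem:neu}
There are smooth Hermitian matrix functions $J_1,J_2$ with zero diagonal, independent of $t$, such that the operators
$$\widehat\calB_j=-i\partial_\sigma-\big(A(\gamma_j)\cdot\gamma_j'\big)I-J_j$$
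have the following property: Every $V\in H^1(\Omega,\cz^{n+1})$ with $\widehat D_+V=0$ satisfies
$$q_{B,t}(v_0)-(2n+1)B\,\|v_0\|^2\le\sum_{j=1}^2\big(\widehat\calB_j(SV\circ\gamma_j),\,SV\circ\gamma_j\big).$$
\end{lemma}

\begin{proof}
The equation $\widehat D_+V=0$ means that $d_+v_0=c_0v_1$ and $D_+V'=0$. Put
$$r=d_-v_1-c_0v_0,\qquad R=(d_-v_k-c_{k-1}v_{k-1})_{2\le k\le n}.$$
Then $\widehat D_-V=(d_-v_0,r,R)$ and $D_-V'=(d_-v_1,R)$. Formula \eqref{rankone} for the two systems gives
\begin{align}
 \|d_-v_0\|^2+\|r\|^2+\|R\|^2-2B(n+1)\|v_0\|^2&=2\widehat\beta(V),\label{n1}\\
 \|d_-v_1\|^2+\|R\|^2-c_0^2\|v_1\|^2&=2\beta(V').\label{n2}
\end{align}
Integration by parts yields
$$(d_-v_1,v_0)=c_0\|v_1\|^2+b,\qquad b=-i\int_{\partial\Omega}(\nu_1-i\nu_2)\,v_1\bar v_0\,ds.$$
Expanding $\|r+c_0v_0\|^2$, we therefore find
$$\|d_-v_1\|^2=\|r\|^2+2c_0^2\|v_1\|^2-c_0^2\|v_0\|^2+2c_0\re b.$$
Insert this in \eqref{n2} and add \eqref{n1}. Since $c_0^2=2Bn$ and $c_0^2\|v_1\|^2=\|d_+v_0\|^2$, the last identity in \eqref{scalar} shows that
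$$q_{B,t}(v_0)-(2n+1)B\,\|v_0\|^2+\|r\|^2+\|R\|^2=\widehat\beta(V)+\beta(V')-c_0\re b.$$
The right-hand side contains the scalar boundary form \eqref{beta} for the potential $A$ once for $v_0$ and twice for each $v_k$, $k\ge1$. The remaining terms make up a Hermitian form of order zero. It only couples different components and does not involve $t$. Written in terms of $SV$, the right-hand side thus has the asserted shape.
\end{proof}

Let $\kappa_N(t)=n+1+\kappa(\widehat\calB_1)+\kappa(\widehat\calB_2)$.

\begin{proposition}\label{prop:neu}
$N_N^\le\big((2n+1)B;B,t\big)\ge\kappa_N(t)$ for all $t\in\rz$.
\end{proposition}

\begin{proof}
Form $T_+$ with $\widehat D_+$, $S$ and $\widehat\calB_j$. By Proposition \ref{prop:index} its kernel has dimension at least $\kappa_N(t)$. For $V$ in the kernel, $SV\circ\gamma_j$ belongs to the non-positive spectral subspace of $\widehat\calB_j$. Lemma \ref{lem:neu} then gives $q_{B,t}(v_0)\le(2n+1)B\|v_0\|^2$. The map $V\mapsto v_0$ is injective on the kernel, because $v_{k+1}=c_k^{-1}d_+v_k$ for $k<n$. The assertion follows from the min-max principle.
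\end{proof}

\subsection{Integration over the Flux}

\begin{theorem}\label{thm:landau}
Let $\Omega$ be bounded, smooth and doubly connected, $B>0$, $n\ge1$, and $\varphi=B|\Omega|/2\pi$. Then
$$\int_0^1N_D^\le\big((2n+1)B;B,t\big)\,dt\le n\varphi,\qquad
\int_0^1N_N^\le\big((2n+1)B;B,t\big)\,dt\ge(n+1)\varphi.$$
\end{theorem}

\begin{proof}
Let $\alpha_{j,1},\ldots,\alpha_{j,n}$ be exponents of $\calB_j$ at $t=0$. Since $\tr\calA=nA$, Stokes' theorem gives $\sum_{j,k}\alpha_{j,k}=n\varphi$. The integral of $\omega$ is $2\pi$ along $\gamma_1$ and $-2\pi$ along $\gamma_2$. Consequently,
\begin{equation}\label{floors}
 \kappa_D(t)=n+\sum_{k=1}^n\fl{\alpha_{1,k}+t}+\sum_{k=1}^n\fl{\alpha_{2,k}-t}.
\end{equation}
For real $\alpha$ we have $\int_0^1\fl{\alpha+t}\,dt=\alpha$ and $\int_0^1\fl{\alpha-t}\,dt=\alpha-1$. Hence $\int_0^1\kappa_D(t)\,dt=n\varphi$. As the $J_j$ have trace zero, the same computation gives $\int_0^1\kappa_N(t)\,dt=(n+1)\varphi$. Now apply Propositions \ref{prop:dir} and \ref{prop:neu}.
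\end{proof}

The number $n\varphi$ is the bound that Frank, Loss and Weidl \cite{FLW} found for the eigenvalues below $(2n+1)B$ on tiling domains, and that Baur \cite{Baur1} established for the disk.

\section{The Case of Vanishing Field}\label{sec:zero}

Let $\Omega$ now be any doubly connected domain of finite area, and let $x_0$ be a point in the component of $(\cz\cup\{\infty\})\setminus\Omega$ which does not contain $\infty$. We denote by $N_D(\lambda;t)$ the number of Dirichlet eigenvalues of $q_{0,t}$ strictly below $\lambda$, cf.\ Section \ref{app:count}. For bounded smooth $\Omega$ we put $N_N(\lambda;t)=N_N^\le(\lambda;0,t)$.

\begin{theorem}\label{thm:zero}
Let $\lambda>0$.
\begin{itemize}
\item[a)] For every doubly connected domain of finite area,
$$\int_0^1N_D(\lambda;t)\,dt\le\frac{\lambda|\Omega|}{4\pi}.$$
\item[b)] If $\Omega$ is moreover bounded with $C^\infty$ boundary, then
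$$\int_0^1N_N(\lambda;t)\,dt\ge\frac{\lambda|\Omega|}{4\pi}.$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $B_n=\lambda/(2n+1)$.

a) Choose an exhaustion $\Omega_n$ of $\Omega$ as in Section \ref{app:conf}. Let $g_n(t)$ be the number $N_D^\le(\lambda;B_n,t)$ for the domain $\Omega_n$. By Theorem \ref{thm:landau},
$$\int_0^1g_n(t)\,dt\le\frac{nB_n|\Omega_n|}{2\pi}\le\frac{\lambda|\Omega|}{4\pi}.$$
Fix $t$, and let $Y\subset C_c^\infty(\Omega)$ be a finite-dimensional space on which $q_{0,t}-\lambda\|\cdot\|^2$ is negative definite. For large $n$, the elements of $Y$ are supported in $\Omega_n$, and $q_{B_n,t}-\lambda\|\cdot\|^2$ is negative definite on $Y$ as well. Hence $N_D(\lambda;t)\le\liminf g_n(t)$, and Fatou's lemma gives the claim.

b) Let $\eps_n=\frac12B_n\sup_\Omega|x|$. Then $q_{0,t}(u)^{1/2}\le q_{B_n,t}(u)^{1/2}+\eps_n\|u\|$. The min-max principle and Theorem \ref{thm:landau} imply
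$$\int_0^1N_N\big((\sqrt\lambda+\eps_n)^2;t\big)\,dt\ge\frac{(n+1)B_n|\Omega|}{2\pi}\ge\frac{\lambda|\Omega|}{4\pi}.$$
The integrands are uniformly bounded and decrease to $N_N(\lambda;t)$ as $n\to\infty$.
\end{proof}

Applying a) at energies decreasing to $\lambda$ shows that it remains true if eigenvalues equal to $\lambda$ are counted. Denote by $\lambda_k(t)$ and $\mu_k(t)$, $k\ge1$, the Dirichlet and Neumann eigenvalues in increasing order.

\begin{corollary}
For every $k\ge1$ there is a flux $t$ with $\lambda_k(t)\ge4\pi k/|\Omega|$. Under the assumptions of {\rm b)} there also is a flux $t'$ with $\mu_{k+1}(t')\le4\pi k/|\Omega|$.
\end{corollary}

\begin{proof}
The function $\lambda_k$ is upper semicontinuous and so attains its maximum on $[0,1]$. If this maximum were smaller than $4\pi k/|\Omega|$, there would be a $\lambda<4\pi k/|\Omega|$ with $N_D(\lambda;t)\ge k$ for all $t$, contradicting a). Likewise, if the minimum of the continuous function $\mu_{k+1}$ exceeded $4\pi k/|\Omega|$, there would be a $\lambda>4\pi k/|\Omega|$ with $N_N(\lambda;t)\le k$ for all $t$, contradicting b).
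\end{proof}

\section{Operators with a Single Pole}\label{sec:pole}

In this section $\Omega$ is simply connected and of finite area, and $x_0\in\Omega$ is arbitrary. The Aharonov--Bohm operator is defined by the closure of $q_{0,t}$ on $C_c^\infty(\Omega\setminus\{x_0\})$, and $N_D(\lambda;t)$ again counts its eigenvalues below $\lambda$. For $t=0$ it is the Dirichlet Laplacian on $\Omega$, since a point has capacity zero.

Theorem \ref{thm:zero} applies to $\Omega\setminus\{x_0\}$. However, the inner boundary curve now contributes only a constant to \eqref{floors}, and this leads to a stronger statement.

\begin{lemma}\label{lem:pole}
Assume in addition that $\Omega$ is bounded and smooth, and let $B>0$, $n\ge1$. There is a non-decreasing function $f:(0,1)\to[0,\infty)$ with
$$\int_0^1f(t)\,dt=\frac{nB|\Omega|}{2\pi}$$
such that, for $0<t<1$, every subspace of $C_c^\infty(\Omega\setminus\{x_0\})$ on which $q_{B,t}\le(2n+1)B\|\cdot\|^2$ has dimension at most $f(t)$.
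\end{lemma}

\begin{proof}
Let $\Omega_\eps$ be the domain $\Omega$ with the closed disk of small radius $\eps$ about $x_0$ removed. Consider the exponents $\alpha_{j,k}$ for $\Omega_\eps$ at $t=0$.

The eigenvalues of a monodromy do not depend on the parametrization of the curve. So the $\alpha_{1,k}$ can be chosen independently of $\eps$. Their sum is $nB|\Omega|/2\pi$, because the potential \eqref{potential} for $t=0$ is smooth on all of $\overline\Omega$. We put
$$f(t)=\sum_{k=1}^n\fl{\alpha_{1,k}+t}.$$
This function is non-decreasing and has the required integral.

As $\eps\to0$, the monodromy along the inner circle tends to $I$, and the integral of $\tr\calA$ along it tends to zero. We may therefore choose the $\alpha_{2,k}$ so that they tend to zero. For fixed $0<t<1$ and small $\eps$ we then have $\fl{\alpha_{2,k}-t}=-1$, and \eqref{floors} becomes $\kappa_D(t)=f(t)$.

Every finite-dimensional subspace of $C_c^\infty(\Omega\setminus\{x_0\})$ lies in $H^1_0(\Omega_\eps)$ for small $\eps$. Proposition \ref{prop:dir} now gives both the bound on the dimension and $f\ge0$.
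\end{proof}

\begin{theorem}\label{thm:pole}
Let $\Omega$ be simply connected of finite area and $x_0\in\Omega$. Then
$$\int_0^1\sup_{0\le t\le s}N_D(\lambda;t)\,ds\le\frac{\lambda|\Omega|}{4\pi},\qquad\lambda>0.$$
\end{theorem}

\begin{proof}
Exhaust $\Omega$ by bounded smooth simply connected domains $\Omega_n\ni x_0$. Let $f_n$ be the function of Lemma \ref{lem:pole} for $\Omega_n$, the integer $n$ and the field $B_n=\lambda/(2n+1)$. Then $\int_0^1f_n\le\lambda|\Omega|/4\pi$.

Let $0<s<1$ and $0\le t\le s$. Suppose that $q_{0,t}-\lambda\|\cdot\|^2$ is negative definite on a finite-dimensional space $Y\subset C_c^\infty(\Omega\setminus\{x_0\})$. This is an open condition in $t$, so we may assume $t>0$. For large $n$, the elements of $Y$ are supported in $\Omega_n$ and satisfy $q_{B_n,t}\le\lambda\|\cdot\|^2$. Therefore $\dim Y\le f_n(t)\le f_n(s)$. It follows that
$$\sup_{0\le t\le s}N_D(\lambda;t)\le\liminf_{n\to\infty}f_n(s),$$
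and Fatou's lemma completes the proof.
\end{proof}

\begin{corollary}\label{cor:pole}
Let $t\in\rz$ and $\delta=\dist(t,\gz)$. Then \eqref{pole} holds for all $\lambda>0$. In particular,
$$\lambda_k(t)\ge(1-\delta)\,\frac{4\pi k}{|\Omega|},\qquad k\ge1.$$
\end{corollary}

\begin{proof}
Multiplication by $(z-x_0)/|z-x_0|$ shifts the flux by one, and complex conjugation reverses its sign. Hence $N_D(\lambda;t)=N_D(\lambda;\delta)$. The integrand in Theorem \ref{thm:pole} is at least $N_D(\lambda;0)$ for $s<\delta$ and at least $N_D(\lambda;\delta)$ for $s\ge\delta$. This gives \eqref{pole}. For $\lambda>\lambda_k(t)$ it implies $(1-\delta)k\le\lambda|\Omega|/4\pi$.
\end{proof}

Inequality \eqref{pole} can also be written as
$$N_D(\lambda;t)-\frac{\lambda|\Omega|}{4\pi}\le\frac{\delta}{1-\delta}\Big(\frac{\lambda|\Omega|}{4\pi}-N_D(\lambda;0)\Big).$$
Any excess over P\'olya's bound caused by the pole is thus at most $\delta/(1-\delta)$ times the amount by which the Laplacian stays below that bound.

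\section{Appendix: Counting Functions, Conformal Maps, and Toeplitz Operators}

\subsection{Counting Functions}\label{app:count}

Let $U\subset\rz^2$ be open and of finite area, and let $A$ be real and smooth on $U$. The closure of $\|(-i\nabla-A)u\|^2$ on $C_c^\infty(U)$ has discrete spectrum, as follows from the diamagnetic inequality. By the min-max principle, the number of eigenvalues below $\lambda$ is the largest dimension of a subspace of $C_c^\infty(U)$ on which $\|(-i\nabla-A)u\|^2-\lambda\|u\|^2$ is negative definite. In particular, $N_D(\lambda;t)$ is lower semicontinuous in $t$. On a bounded smooth domain with $A$ smooth up to the boundary, the Dirichlet and Neumann eigenvalues depend continuously on $A$ in the supremum norm. All counting functions integrated above are therefore measurable.

\subsection{Conformal Maps}\label{app:conf}

Every doubly connected domain $\Omega$ is the conformal image of an annulus $\{\rho_1<|w|<\rho_2\}$ with $0\le\rho_1<\rho_2\le\infty$. The images of relatively compact concentric annuli exhaust $\Omega$. They are bounded smooth doubly connected domains, and their inner boundary curves enclose the hole of $\Omega$. If $\Omega$ is bounded with $C^\infty$ boundary, then $0<\rho_1<\rho_2<\infty$, and the map extends to a diffeomorphism of the closures by the Kellogg--Warschawski theorem \cite{Pomm}. For simply connected domains an exhaustion is obtained in the same way from the Riemann map.

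\subsection{Toeplitz Operators}

The following is the index theorem of Gohberg and Krein, see \cite{BoSi}.

\begin{theorem}\label{app:toeplitz}
Let $g$ be a smooth invertible matrix function on $\rz/2\pi\gz$ and $s\in\rz$. Then $[P_0,g]$ is smoothing. The operators $P_0gP_0$ on $P_0H^s$ and $(1-P_0)g(1-P_0)$ on $(1-P_0)H^s$ are Fredholm, and
$$\ind P_0gP_0=\wind\det g=-\ind\,(1-P_0)g(1-P_0).$$
\end{theorem}

The theorem is usually stated for $s=0$. The compressions of $g^{-1}$ are inverses modulo smoothing operators, so the indices do not depend on $s$.

\begin{thebibliography}{99}

\bibitem{APS} M.F. Atiyah, V.K. Patodi, I.M. Singer, Spectral asymmetry and Riemannian geometry I, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{Baur1} M. Baur, Exact eigenvalue counts for the disk, arXiv:2611.38739.

\bibitem{Baur2} M. Baur, Exact Weyl formula for rectifiable Jordan domains, arXiv:2612.01944.

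\bibitem{BoSi} A. B\"ottcher, B. Silbermann, Analysis of Toeplitz Operators, 2nd ed., Springer, 2006.

\bibitem{FLPS1} N. Filonov, M. Levitin, I. Polterovich, D.A. Sher, P\'olya's conjecture for Euclidean balls, Invent. Math. 234 (2023), 129--169.

\bibitem{FLPS2} N. Filonov, M. Levitin, I. Polterovich, D.A. Sher, Inequalities \`a la P\'olya for the Aharonov--Bohm eigenvalues of the disk, J. Spectr. Theory 14 (2024).

\bibitem{FLPS3} N. Filonov, M. Levitin, I. Polterovich, D.A. Sher, P\'olya's conjecture for Dirichlet eigenvalues of annuli, preprint, 2025.

\bibitem{FFGKS} S. Fournais, R.L. Frank, M. Goffeng, A. Kachmar, M. Persson Sundqvist, Counting negative eigenvalues for the magnetic Pauli operator, Duke Math. J. 174 (2025).

\bibitem{FrHa} R.L. Frank, A.M. Hansson, Eigenvalue estimates for the Aharonov--Bohm operator in a domain, Oper. Theory Adv. Appl. 186 (2009), 115--137.

\bibitem{FLW} R.L. Frank, M. Loss, T. Weidl, P\'olya's conjecture in the presence of a constant magnetic field, J. Eur. Math. Soc. 11 (2009), 1365--1383.

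\bibitem{Li1} Y. Li, P\'olya's conjecture for Dirichlet eigenvalues of spherical shells and Aharonov--Bohm annuli, arXiv:2610.27707.

\bibitem{Li2} Y. Li, P\'olya's conjecture for Neumann eigenvalues of spherical shells, arXiv:2610.31464. The planar case is attributed there to Dai and Sun.

\bibitem{Pol1} G. P\'olya, Mathematics and Plausible Reasoning, Princeton University Press, 1954.

\bibitem{Pol2} G. P\'olya, On the eigenvalues of vibrating membranes, Proc. London Math. Soc. (3) 11 (1961), 419--433.

\bibitem{Pomm} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.

\bibitem{Spec} R. Speciel, Planar Dirichlet eigenvalue bounds from a trace identity, arXiv:2610.05636.

\bibitem{TaWa} Q. Tang, Z. Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.

\end{thebibliography}

\end{document}
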